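\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Mc}{{\mathcal M}_c}
\newcommand{\Dc}{{\mathcal D}_c}
\newcommand{\lvec}[1]{\overleftarrow{#1}}
\newcommand{\rvec}[1]{\overrightarrow{#1}}

\begin{document}

\title[Discrete nonholonomic evolution operators]{Necessary and Sufficient Conditions for the Existence of Discrete Nonholonomic Evolution Operators on Lie Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A regular discrete nonholonomic Lagrangian system on a Lie groupoid has a local evolution operator through each of its solutions. This paper establishes the converse. Apart from three degenerate situations, in each of which the converse fails, we prove that local invertibility of one discrete Legendre transformation is the weakest sufficient condition involving finitely many derivatives of the discrete Lagrangian. We also prove that it is necessary and sufficient for all discrete Lagrangians outside a set of infinite codimension. There are versions for reversible Lagrangians, for an arbitrary Lagrangian modified by a potential and, generically, for continuous evolution operators. For analytic systems with finite Legendre transformations we obtain a necessary and sufficient condition with no genericity assumption. The results are illustrated with the nonholonomic particle and the Suslov constraint.
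\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Moser and Veselov \cite{MV} described several integrable systems by means of a Lagrangian function on a product $Q\times Q$ or on a Lie group. Weinstein \cite{W} observed that both constructions belong to a discrete mechanics on Lie groupoids, which was developed in \cite{MMM}. Nonholonomic constraints were brought into the discrete theory by Cort\'es and Mart\'{\i}nez \cite{CM}, and then studied by McLachlan and Perlmutter \cite{MP} and, on Lie groups, by Fedorov and Zenkov \cite{FZ}. Iglesias, Marrero, Mart\'{\i}n de Diego and Mart\'{\i}nez \cite{IMMM} gave a common framework for these works. In it, a system consists of a discrete Lagrangian $L_d$ on a Lie groupoid $\Gamma$, a constraint submanifold $\Mc\subseteq\Gamma$ and a subbundle $\Dc$ of the Lie algebroid of $\Gamma$.

The equations of motion are implicit. They read $\F^+(g)=\F^-(h)$, where $\F^\pm:\Mc\to\Dc^*$ are the discrete nonholonomic Legendre transformations. The basic question is whether they define an evolution operator $h=\Upsilon(g)$ near a given solution $(g_0,h_0)$. The main result of \cite{IMMM} (Theorems 3.9 and 3.14 of the arXiv version) gives an affirmative answer when $L_d$ is regular and $\F^+$ and $\F^-$ are local diffeomorphisms, and it characterizes the latter property in several ways. For the pair groupoid, sufficient conditions of this kind already appear in \cite{CM,MP}.

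Singular systems have been examined from other points of view. Iglesias, Marrero, Mart\'{\i}n de Diego and Padr\'on \cite{IMMP} extract the initial data which admit a discrete trajectory. Dittrich and H\"ohn \cite{DH} develop a constraint analysis for degenerate discrete Lagrangians. Buescu and Oliveira \cite{BO} describe how periodic orbits of unrestricted implicit difference equations lose regularity in one- and two-parameter families. As far as we know, it has not been determined to what extent the hypothesis of \cite{IMMM} is necessary.

In this paper we answer that question. We call $(g_0,h_0)$ forward regular if $\F^-$ is a local diffeomorphism at $h_0$. By the inverse function theorem this alone is sufficient, whether or not $L_d$ is regular. It is not necessary for every system, as Section \ref{ex:pair} shows. However, leaving aside three degenerate situations which do not depend on $L_d$, we prove the following two statements.
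\begin{itemize}
\item[-] Every sufficient condition which involves finitely many derivatives of $L_d$ at $g_0$ and $h_0$ implies forward regularity (Theorem \ref{t:finite}).
\item[-] For all $L_d$ outside a set of \emph{infinite codimension}, and at all solutions simultaneously, an evolution operator exists if and only if the solution is forward regular. An invertible one exists if and only if, in addition, $\F^+$ is a local diffeomorphism at $g_0$ (Theorem \ref{t:main}).
\end{itemize}
We extend the second statement to reversible Lagrangians and to the case in which only a potential may be varied (Theorems \ref{t:rev} and \ref{t:pot}). For generic $L_d$ it has a version for continuous operators (Theorem \ref{t:cont}). Finally, for analytic systems with finite Legendre transformations we decide existence at all solutions, including the singular ones (Theorem \ref{t:an}).

The main idea is to differentiate a formal evolution operator with respect to the Taylor coefficients of $L_d$. This can be done, using derivations of the field $\R$, when those coefficients are algebraically independent. Several ingredients come from elsewhere. Properties which hold outside a set of infinite codimension were studied by Tougeron \cite{T}. Lemma \ref{l:gen} adapts Le Gal's theorem that the jets of a generic smooth function have bounded transcendence defect \cite{LG}. The use of derivations to exploit algebraic independence is classical (see, for instance, \cite{Ax}). Theorem \ref{t:an} rests on the standard arguments behind Abhyankar's lemma and the purity of the branch locus; related results on map germs and their discriminants may be found in \cite{dPW}.

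The paper is organized as follows. Section 2 recalls the setting and the sufficient condition. Section 3 contains the results and their proofs. Section 4 discusses examples on the pair groupoid and on $SO(3)$, and shows that the hypotheses of Theorems \ref{t:finite} and \ref{t:main} cannot be dropped. The last section lists what remains open.

\section{Discrete Nonholonomic Lagrangian Systems on Lie Groupoids}

\subsection{Lie groupoids}
We follow the conventions of \cite{IMMM}. Manifolds are Hausdorff and second countable, and spaces of smooth functions carry their usual Fr\'echet topology.

Let $\Gamma\rightrightarrows M$ be a Lie groupoid with source $\alpha$, target $\beta$ and inversion $i$, and let $m=\dim M$. A pair $(g,h)$ is composable if $\beta(g)=\alpha(h)$. Let $E_\Gamma$ be the Lie algebroid of $\Gamma$ and $\rho$ its anchor. A section $X$ of $E_\Gamma$ determines a left-invariant vector field $\lvec X$ and a right-invariant vector field $\rvec X$ on $\Gamma$. The vectors $\lvec X(g)$ and $\rvec X(g)$ depend linearly and injectively on $X(\beta(g))$ and $X(\alpha(g))$, respectively. Moreover,
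\begin{equation}\label{e:inv}
\begin{gathered}
T\alpha(\lvec X)=0,\qquad T\beta(\lvec X)=\rho(X)\circ\beta,\qquad T\beta(\rvec X)=0,\\
T\alpha(\rvec X)=-\rho(X)\circ\alpha,\qquad Ti(\lvec X(g))=-\rvec X(g^{-1}).
\end{gathered}
\end{equation}

\subsection{Legendre transformations and evolution operators}
Throughout the paper, $\Dc\subseteq E_\Gamma$ is a vector subbundle of rank $r\geq1$ and $\Mc\subseteq\Gamma$ is an embedded submanifold of dimension $N=m+r$. We write $\alpha_c$ and $\beta_c$ for the restrictions of $\alpha$ and $\beta$ to $\Mc$. A discrete Lagrangian is any $L_d\in C^\infty(\Gamma)$; we do not assume that it is regular.

In a local basis $X_1,\dots,X_r$ of $\Dc$, the \emph{discrete nonholonomic Legendre transformations} $\F^\pm:\Mc\to\Dc^*$ are
\[
\F^+=(\beta_c,p^+),\quad \F^-=(\alpha_c,p^-),\qquad
p_a^+=\lvec{X_a}(L_d)|_{\Mc},\quad p_a^-=\rvec{X_a}(L_d)|_{\Mc}.
\]
A pair $(g,h)\in\Mc\times\Mc$ is a \emph{solution} of the discrete nonholonomic Euler--Lagrange equations if $\F^+(g)=\F^-(h)$.

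\begin{definition}
An evolution operator through a solution $(g_0,h_0)$ is a smooth map $\Upsilon$, from a neighborhood of $g_0$ in $\Mc$ to $\Mc$, such that $\Upsilon(g_0)=h_0$ and
\begin{equation}\label{e:evol}
\F^-\circ\Upsilon=\F^+.
\end{equation}
The solution is forward regular if $\F^-$ is a local diffeomorphism at $h_0$. It is regular if, in addition, $\F^+$ is a local diffeomorphism at $g_0$.
\end{definition}

Neither uniqueness nor invertibility of $\Upsilon$ is part of the definition. For $h\in\Mc$, consider the bilinear map
\[
G_h:(\Dc)_{\alpha(h)}\times\ker T_h\alpha_c\to\R,\qquad G_h(X(\alpha(h)),Y)=Y(\rvec X(L_d)).
\]
Up to a sign and a left translation, it is the map $G_h^{L_dc}$ of \cite{IMMM}. The following is the sufficient condition of that paper, stated pointwise and without the regularity of $L_d$.

\begin{proposition}\label{p:suff}
A solution $(g_0,h_0)$ is forward regular if and only if $G_{h_0}$ is right nondegenerate, that is, $G_{h_0}(\cdot,Y)=0$ implies $Y=0$. In that case the solutions near $(g_0,h_0)$ form the graph of an evolution operator, which is a local diffeomorphism at $g_0$ if and only if $(g_0,h_0)$ is regular.
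\end{proposition}

\begin{proof}
The kernel of $T_{h_0}\F^-$ consists of the vectors $Y\in\ker T_{h_0}\alpha_c$ with $Y(p_a^-)=0$ for all $a$, and $\dim\Mc=\dim\Dc^*$. This proves the first assertion. For the second, take $\Upsilon=(\F^-)^{-1}\circ\F^+$.
\end{proof}

\subsection{Formal expressions}
Let $(g_0,h_0)$ be a solution and $x_0=\beta(g_0)=\alpha(h_0)$. We take coordinates $x$ on $M$ centered at $x_0$ and a basis $\{X_a\}$ of $\Dc$ near $x_0$. Around each of $g_0$ and $h_0$ we take centered coordinates $y$ on $\Gamma$ in which $\Mc$ is the set of points $y=(z,0)$, $z\in\R^N$. If $g_0=h_0$, the same chart is used for both points.

We identify $\F^+$ and $\F^-$ with their Taylor series in $z$ at $g_0$ and $h_0$, respectively, and we put $J=\det T\F^-\in\R[[z]]$. A \emph{formal evolution operator} is an element $\Upsilon\in\R[[z]]^N$, with no constant term, which satisfies \eqref{e:evol}. The Taylor series of an evolution operator is one. The Taylor coefficients of $\beta$ and $\lvec{X_a}$ at $g_0$, and of $\alpha$ and $\rvec{X_a}$ at $h_0$, will be called the \emph{structural coefficients}.

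\begin{definition}
The submanifold $\Mc$ is tame if, at each of its points, the Taylor series of the $m\times m$ minors of $T\beta_c$ have no common irreducible factor in $\R[[z]]$.

A solution $(g_0,h_0)$ is central if $g_0=h_0$ and, along $\Mc$, both $\alpha-\beta$ and the vector fields $\lvec{X_a}-\rvec{X_a}$ vanish to infinite order at $g_0$.
\end{definition}

These notions involve neither $L_d$ nor the choice of charts. If $\beta_c$ is a submersion then $\Mc$ is tame. This holds for every regular system, and it is automatic on a Lie group. At a central solution, the identity is a formal evolution operator for every $L_d$. By \eqref{e:inv}, there are no central solutions if $\rho$ is nonzero on each fiber of $\Dc$; in particular there are none on a pair groupoid.

\section{Regularity and the existence of evolution operators}

\subsection{Formal evolution operators}
The ring $\R[[z]]$ is a unique factorization domain. If $f$ is irreducible, we denote by $\kappa$ the field of fractions of $\R[[z]]/(f)$.

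A derivation $D$ of the field $\R$ acts on $\R[[z]]$ coefficient by coefficient, and this action is a derivation which commutes with the $\partial/\partial z_b$. If $\Upsilon$ has no constant term, each coefficient of $\Phi\circ\Upsilon$ is a polynomial over $\mathbb Z$ in the coefficients of $\Phi$ and $\Upsilon$. Hence the chain rule takes the form
\begin{equation}\label{e:chain}
D(\Phi\circ\Upsilon)=(D\Phi)\circ\Upsilon+(T\Phi\circ\Upsilon)\,D\Upsilon .
\end{equation}

\begin{lemma}\label{l:der}
Suppose that $\Mc$ is tame and that $\Upsilon$ is a formal evolution operator through a solution which is not forward regular. Then there exist an irreducible factor $f$ of $J\circ\Upsilon$ and a nonzero $\xi\in\kappa^r$ with the following properties.
\begin{enumerate}
\item The matrices $T\beta_c$ and $T\alpha_c\circ\Upsilon$ have rank $m$ over $\kappa$.
\item For every derivation $D$ of $\R$ which annihilates the coefficients of $\alpha_c$ and $\beta_c$,
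\begin{equation}\label{e:key}
\sum_{a=1}^r\xi_a\bigl(Dp_a^+-(Dp_a^-)\circ\Upsilon\bigr)=0\quad\text{in }\kappa .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The series $J\circ\Upsilon$ is not a unit, so it has an irreducible factor $f$ (if it is zero, take $f=z_1$). By tameness, $T\beta_c$ has rank $m$ over $\kappa$. Since $T\beta_c=(T\alpha_c\circ\Upsilon)\,T\Upsilon$, so does $T\alpha_c\circ\Upsilon$.

The matrix $T\F^-\circ\Upsilon$ is singular over $\kappa$. Thus it is annihilated on the left by a nonzero row vector $(\eta,\xi)\in\kappa^m\times\kappa^r$. Its first $m$ rows are independent, so $\xi\neq0$. Applying \eqref{e:chain} to \eqref{e:evol}, we obtain
\[
\bigl(0,\,Dp^+-(Dp^-)\circ\Upsilon\bigr)=(T\F^-\circ\Upsilon)\,D\Upsilon .
\]
Multiplication by $(\eta,\xi)$ gives \eqref{e:key}.
\end{proof}

We also need an elementary interpolation result.

\begin{lemma}\label{l:int}
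Let $\mathbf g\neq0$ be a point and $v\neq0$ a vector of a coordinate space over a field, and let $\ell\geq1$. There is a polynomial $\psi$, all of whose monomials have degree at least $\ell$, such that $d\psi_{\mathbf g}(v)\neq0$. Given a point $\mathbf h\neq\mathbf g$, we may also require that $d\psi_{\mathbf h}=0$.
\end{lemma}

\begin{proof}
Choose a coordinate $y_j$ which does not vanish at $\mathbf g$. Choose affine functions $\lambda,\mu$ with $\lambda(\mathbf g)=0$, $d\lambda(v)\neq0$, $\mu(\mathbf h)=0$ and $\mu(\mathbf g)\neq0$. Take $\psi=y_j^\ell\lambda$ for the first assertion and $\psi=y_j^\ell\mu^2\lambda$ for the second.
\end{proof}

\begin{definition}\label{d:tr}
Let $\sum_I t_Iy^I$ be the Taylor series of $L_d$ at $g_0$. We say that $L_d$ is transcendental at $(g_0,h_0)$ if, for some choice of charts and basis, there exist $\ell\geq1$ and a subfield $\K\subseteq\R$ such that:
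\begin{enumerate}
\item $\K$ contains the structural coefficients, the $t_I$ with $|I|<\ell$ and, if $h_0\neq g_0$, all the Taylor coefficients of $L_d$ at $h_0$;
\item the $t_I$ with $|I|\geq\ell$ are algebraically independent over $\K$.
\end{enumerate}
\end{definition}

In this situation the $t_I$, $|I|\geq\ell$, are part of a transcendence basis of $\R$ over $\K$. Derivations extend to algebraic extensions in characteristic zero. So there are derivations $D_I$ of $\R$, for $|I|\geq\ell$, which vanish on $\K$ and satisfy
\begin{equation}\label{e:DI}
D_IL_d=y^I\quad\text{at }g_0 .
\end{equation}

We can now prove the result on which the rest of the paper is based.

\begin{proposition}\label{p:key}
Let $N\geq2$ and let $\Mc$ be tame. Suppose that $L_d$ is transcendental at a solution $(g_0,h_0)$ which is not central. If there is a formal evolution operator through $(g_0,h_0)$, then this solution is forward regular.
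\end{proposition}

\begin{proof}
Suppose that it is not, and take $\Upsilon$, $f$ and $\xi$ as in Lemma \ref{l:der}. Since $N\geq2$, some coordinate is not divisible by $f$. We may assume that it is $z_1$. Denote by $\mathbf g$, $\mathbf h$, $v$ and $w$ the images over $\kappa$ of
\[
(z,0),\qquad(\Upsilon,0),\qquad\sum_a\xi_a\lvec{X_a}(z,0),\qquad\sum_a\xi_a\rvec{X_a}(\Upsilon,0).
\]
Then $\mathbf g\neq0$. Also $v\neq0$, because the $\lvec{X_a}$ are independent at $g_0$.

\smallskip
\noindent{\it Step 1: $g_0=h_0$ and $\Upsilon\equiv z \pmod f$.}
If $g_0\neq h_0$, then $D_Ip^-=0$. So \eqref{e:key} and \eqref{e:DI} give $d(y^I)_{\mathbf g}(v)=0$ for all $|I|\geq\ell$, which contradicts Lemma \ref{l:int}. Therefore $g_0=h_0$, and \eqref{e:key} reads
\[
d(y^I)_{\mathbf g}(v)=d(y^I)_{\mathbf h}(w),\qquad|I|\geq\ell .
\]
By Lemma \ref{l:int} again, $\mathbf h=\mathbf g$. Consequently $\Phi\circ\Upsilon\equiv\Phi\pmod f$ for every series $\Phi$. In particular, $f$ divides $J$ and every component of $\F^+-\F^-$, and $T\alpha_c$ has rank $m$ over $\kappa$.

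\smallskip
\noindent{\it Step 2: some component $C$ of $\F^+-\F^-$ is a nonzero series.}
This is clear if the series $\alpha_c$ and $\beta_c$ differ. Otherwise, since the solution is not central, $Y=(\lvec{X_a}-\rvec{X_a})(z,0)$ is nonzero for some $a$. Put $C=p_a^+-p_a^-$, so that $D_IC=d(y^I)_{(z,0)}(Y)$. By Lemma \ref{l:int} over the field of fractions of $\R[[z]]$, some $D_IC$ is nonzero. Hence $C\neq0$.

\smallskip
\noindent{\it Step 3: a derivation which annihilates $C$.}
Over $\kappa$, the span of the $\rvec{X_a}$ and the kernel of $T\alpha_c$ both have dimension $r$. Choose linear forms $\lambda_1,\dots,\lambda_r$ in $y$ which restrict to a basis of the dual of each of these two spaces. This requirement is the nonvanishing of a nonzero polynomial in the coefficients of the $\lambda_s$, so we may take those coefficients rational. Write
\[
\frac12\,y_1^\ell\sum_{s=1}^r\lambda_s\bigl(y-(z,0)\bigr)^2=\sum_{|I|\geq\ell}c_I(z)\,y^I,\qquad c_I\in\Q[z],
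\]
and consider the finite sum $\delta=\sum_Ic_I(z)D_I$. It is a derivation of $\R[[z]]$ which annihilates $\K[[z]]$. By \eqref{e:DI},
\begin{equation}\label{e:delta}
\delta\Bigl(\frac{\partial L_d}{\partial y_j}(z,0)\Bigr)=0,\qquad
\delta\Bigl(\frac{\partial^2L_d}{\partial y_j\partial y_k}(z,0)\Bigr)
=z_1^\ell\sum_s\frac{\partial\lambda_s}{\partial y_j}\frac{\partial\lambda_s}{\partial y_k}.
\end{equation}
The series $C$ involves only structural coefficients and first derivatives of $L_d$. Thus $\delta C=0$. Write $C=f^eC_1$, where $e\geq1$ and $f$ does not divide $C_1$. Then $e\,C_1\,\delta f+f\,\delta C_1=0$, so $f$ divides $\delta f$. Hence $\delta$ preserves the ideal $(f)$, and therefore $f$ divides $\delta^rJ$.

\smallskip
\noindent{\it Step 4: computation of $\delta^rJ$.}
The first $m$ rows of $T\F^-$ are annihilated by $\delta$. For the other $r$ rows, \eqref{e:delta} gives
\[
\delta\Bigl(\frac{\partial p_a^-}{\partial z_b}\Bigr)=z_1^\ell A_{ab},\qquad
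A_{ab}=\sum_s\lambda_s(\rvec{X_a})\frac{\partial\lambda_s}{\partial y_b}\in\K[[z]].
\]
So these rows are annihilated by $\delta^2$, and Leibniz's rule yields
\[
\delta^rJ=r!\,z_1^{\ell r}\det\begin{pmatrix}T\alpha_c\\A\end{pmatrix}.
\]
By the choice of the $\lambda_s$, the matrix $A$ is injective on the kernel of $T\alpha_c$ over $\kappa$. Thus $f$ divides neither the determinant nor $z_1$. This contradicts Step 3.
\end{proof}

\subsection{Necessity of the regularity condition}
Next we show that transcendental Lagrangians are abundant. The following lemma is a form, with parameters, of an idea of Le Gal \cite{LG}.

\begin{lemma}\label{l:gen}
Let $\mathcal X$ be a Fr\'echet space and $B$ a manifold. Let $t_1,t_2,\dots$ and $c_1,c_2,\dots$ be continuous functions on $\mathcal X\times B$, affine in the first variable and smooth in the second. Assume that, for each $b\in B$ and each $\nu$, there are a neighborhood $B'$ of $b$ and a finite dimensional subspace $T\subseteq\mathcal X$ such that, for all $(\varphi,b')\in\mathcal X\times B'$:
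\begin{enumerate}
\item the $c_j(\varphi+\tau,b')$ do not depend on $\tau\in T$;
\item the map $\tau\mapsto(t_1,\dots,t_\nu)(\varphi+\tau,b')$ sends $T$ onto $\R^\nu$.
\end{enumerate}
Then the following holds for all $\varphi$ in a residual subset of $\mathcal X$ and all $b\in B$. For some $\nu_0$, the values at $(\varphi,b)$ of the $t_j$, $j>\nu_0$, are algebraically independent over the field generated by the values of $t_1,\dots,t_{\nu_0}$ and of all the $c_j$.
\end{lemma}

\begin{proof}
Put $q=\dim B+1$. Let $P=(P_1,\dots,P_q)$ be polynomials over $\mathbb Z$ in $t_1,\dots,t_\nu$ and finitely many $c_j$. We claim that the set of those $\varphi$ for which, at some $b$,
\begin{equation}\label{e:bad}
P=0\quad\text{and}\quad\operatorname{rank}(\partial P/\partial t)=q
\end{equation}
is meager.

Cover $B$ by countably many compact sets, each contained in some $B'$. Restrict $b$ to one of them, and require that the sum of the squares of the $q\times q$ minors of $\partial P/\partial t$ be at least $1/j$. This defines a closed set of functions $\varphi$, and it suffices to see that it has empty interior. For fixed $\varphi$, the points $(\tau,b)\in T\times B'$ such that $(\varphi+\tau,b)$ satisfies \eqref{e:bad} form a manifold of dimension $\dim T-1$. Its projection to $T$ has measure zero, which proves the claim.

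There are countably many $P$. So, for $\varphi$ in a residual set, \eqref{e:bad} never occurs. Fix such a $\varphi$ and a point $b$. Let $\nu-e_\nu$ be the transcendence degree of the values $t_1,\dots,t_\nu$ over $\Q(c_1,c_2,\dots)$, and extract a transcendence basis from them. If $e_\nu\geq q$, consider the minimal polynomials of $q$ of the remaining values. After clearing denominators they satisfy \eqref{e:bad}, since their roots are simple. Hence $e_\nu<q$ for all $\nu$. The sequence $e_\nu$ is nondecreasing, so it is constant from some $\nu_0$ on. This is the assertion.
\end{proof}

In all applications the $t_j$ are Taylor coefficients listed by increasing order, and $T$ is spanned by polynomials multiplied by a cutoff function. Our first theorem holds for an arbitrary discrete Lagrangian.

\begin{theorem}\label{t:finite}
Let $m+r\geq2$ and let $\Mc$ be tame. Let $L_d\in C^\infty(\Gamma)$ and let $(g_0,h_0)$ be a solution which is not central. Then the following conditions are equivalent:
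\begin{enumerate}
\item The solution $(g_0,h_0)$ is forward regular.
\item The bilinear map $G_{h_0}$ is right nondegenerate.
\item There is an integer $\ell$ such that every Lagrangian sufficiently close to $L_d$, with the same $\ell$-jets as $L_d$ at $g_0$ and $h_0$, has an evolution operator through $(g_0,h_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{p:suff}, the first two conditions are equivalent and imply the third, with $\ell=2$.

Assume the third condition. We may suppose that $\ell\geq2$. Apply Lemma \ref{l:gen} with $B$ a point and $\mathcal X$ the space of functions with zero $\ell$-jets at $g_0$ and $h_0$. The $t_j$ are the Taylor coefficients of $L_d+\varphi$ at $g_0$ of order greater than $\ell$. The $c_j$ are its other coefficients at $g_0$, the structural coefficients and, if $h_0\neq g_0$, its coefficients at $h_0$.

We obtain arbitrarily small $\varphi\in\mathcal X$ such that $L_d+\varphi$ is transcendental at $(g_0,h_0)$. By Proposition \ref{p:key}, the solution is forward regular for $L_d+\varphi$. This depends only on the $2$-jet at $h_0$, so it is forward regular for $L_d$.
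\end{proof}

We say that a property of functions on a manifold $P$ holds \emph{outside a set of infinite codimension} if, for every $k\geq0$, there is a residual set of families in $C^\infty(P\times\R^k)$ \emph{all} of whose members have the property. In other words, the exceptions can be avoided in families with any finite number of parameters.

\begin{theorem}\label{t:main}
Let $m+r\geq2$ and let $\Mc$ be tame. For all $L_d$ outside a set of infinite codimension, the following conditions are equivalent at every solution $(g_0,h_0)$ which is not central:
\begin{enumerate}
\item There is an evolution operator through $(g_0,h_0)$.
\item There is a formal evolution operator through $(g_0,h_0)$.
\item The solution $(g_0,h_0)$ is forward regular.
\end{enumerate}
The germ of the evolution operator is then unique, and it is invertible if and only if $(g_0,h_0)$ is regular.
\end{theorem}

\begin{proof}
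By Propositions \ref{p:suff} and \ref{p:key}, it suffices to find a residual set in $\mathcal X=C^\infty(\Gamma\times\R^k)$ of families whose members are transcendental at all their solutions.

Fix countable atlases of the kind described in Section 2.3; the charts are centered by translation. Choose two charts of $\Gamma$ and a chart of $M$ with a basis of $\Dc$. Let $B$ be the manifold of triples $(g,h,s)\in\Mc\times\Mc\times\R^k$ such that $g\neq h$ lie in the two charts of $\Gamma$, and $\beta(g)$ and $\alpha(h)$ lie in the chart of $M$. Let the $t_j$ be the Taylor coefficients of $\varphi(\cdot,s)$ at $g$. Let the $c_j$ be its coefficients at $h$ and the structural coefficients. Lemma \ref{l:gen} applies, with cutoff functions which vanish near $h$, and its conclusion gives the conditions of Definition \ref{d:tr}.

For the solutions with $g=h$, take as $B$ the manifold of pairs $(g,s)$ and as $c_j$ the structural coefficients. Finally, intersect the countably many residual sets so obtained.
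\end{proof}

As a consequence, for these Lagrangians no global evolution can be gained by allowing the Legendre transformations to degenerate.

\begin{corollary}\label{c:global}
Let $m+r\geq2$, let $\Mc$ be tame and suppose that there are no central solutions. The following holds for all $L_d$ outside a set of infinite codimension. If a diffeomorphism of $\Mc$ satisfies \eqref{e:evol}, then $\F^+$ and $\F^-$ are local diffeomorphisms everywhere. If a fiber of $\alpha_c$ has a compact connected component, then no smooth surjective map $\Mc\to\Mc$ satisfies \eqref{e:evol}.
\end{corollary}

\begin{proof}
If $\Upsilon$ is surjective, every $h\in\Mc$ belongs to a solution $(g,h)$ through which $\Upsilon$ passes. By Theorem \ref{t:main}, $\F^-$ is a local diffeomorphism everywhere. If $\Upsilon$ is a diffeomorphism, the same is true of $\F^+=\F^-\circ\Upsilon$. Moreover, $\F^-$ maps each component of a fiber of $\alpha_c$ to $\R^r$ by a local diffeomorphism, so this component is not compact.
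\end{proof}

\subsection{Reversible systems and potentials}
Lagrangians of practical interest often belong to special classes, about which Theorem \ref{t:main} gives no information. We treat two such classes. Recall that the system is \emph{reversible} if $i(\Mc)=\Mc$ and $L_d\circ i=L_d$ \cite{IMMM,MP}. In the next statement, all families are families of reversible Lagrangians.

\begin{theorem}\label{t:rev}
Let $m+r\geq2$ and let $\Mc$ be tame, with $i(\Mc)=\Mc$. For all reversible $L_d$ outside a set of infinite codimension, the conclusions of Theorem \ref{t:main} hold at every solution $(g_0,h_0)$ which is not central and satisfies $g_0\neq g_0^{-1}$.
\end{theorem}

\begin{proof}
Let $\mathcal X$ be the space of reversible families. If $\tau$ is supported near a point $g\neq g^{-1}$, then $\tau+\tau\circ i$ is reversible and agrees with $\tau$ near $g$. With these perturbations, the proof of Theorem \ref{t:main} applies to the solutions with $h_0\neq g_0^{-1}$.

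For $h_0=g_0^{-1}$, apply Lemma \ref{l:gen} to the pairs $(g,s)$ with $g\neq g^{-1}$, taking as $c_j$ the coefficients of $\beta$ and $\lvec{X_a}$ at $g$. We obtain derivations $D_I$ which satisfy \eqref{e:DI} and annihilate those coefficients. Use the chart $y\circ i$ at $h_0$. By \eqref{e:inv}, we then have $\F^-=(\beta_c,-p^+)$ as formal series.

Suppose that there is a formal evolution operator and that the solution is not forward regular. With $\mathbf g$, $\mathbf h$ and $v$ as in Proposition \ref{p:key}, equation \eqref{e:key} becomes
\[
d(y^I)_{\mathbf g}(v)+d(y^I)_{\mathbf h}(v')=0,\qquad|I|\geq\ell,
\]
where $v'$ is the image of $\sum_a\xi_a\lvec{X_a}(\Upsilon,0)$. If $\mathbf h\neq\mathbf g$, this contradicts the second assertion of Lemma \ref{l:int}. If $\mathbf h=\mathbf g$, then $v'=v$ and it contradicts the first.
\end{proof}

In the second class the kinetic part is fixed and completely arbitrary. The hypothesis on $\rho$ holds on every pair groupoid and for the discrete Chaplygin systems of \cite{IMMM}.

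\begin{theorem}\label{t:pot}
Let $m\geq2$, let $\Mc$ be tame and suppose that $\rho$ is injective on $\Dc$. Let $L_0\in C^\infty(\Gamma)$. For all $V\in C^\infty(M)$ outside a set of infinite codimension, the conclusions of Theorem \ref{t:main} hold at every solution for
\[
L_d=L_0-\tfrac12(V\circ\alpha+V\circ\beta).
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{l:gen} to $\mathcal X=C^\infty(M\times\R^k)$ and to the triples $(g,h,s)$ in given charts, now allowing $g=h$. The $t_j$ are the Taylor coefficients of $\varphi(\cdot,s)$ at $\beta(g)$. The $c_j$ are the structural coefficients, those of $L_0$ at $g$ and $h$, and those of $\rho(X_a)$ at $\beta(g)$. So, for every member $V$ of a generic family and every solution, there are derivations $D_I$, $|I|\geq\ell$, which annihilate the $c_j$ and satisfy $D_IV=x^I$.

By \eqref{e:inv},
\[
p_a^+=\lvec{X_a}(L_0)-\tfrac12\bigl(\rho(X_a)V\bigr)\circ\beta_c,\qquad
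p_a^-=\rvec{X_a}(L_0)+\tfrac12\bigl(\rho(X_a)V\bigr)\circ\alpha_c .
\]
Suppose that $\Upsilon$ is a formal evolution operator and that the solution is not forward regular. Since $\alpha_c\circ\Upsilon=\beta_c$, equation \eqref{e:key} gives
\[
d(x^I)_{\mathbf x}(u)=0,\qquad|I|\geq\ell,
\]
where $\mathbf x$ and $u$ are the images over $\kappa$ of $\beta_c$ and $\sum_a\xi_a\,\rho(X_a)\circ\beta_c$.

We have $u\neq0$, because the $\rho(X_a)$ are independent at $x_0$. We also have $\mathbf x\neq0$. Indeed, if $\beta_c=f\,b$, then $T\beta_c\equiv b\otimes df\pmod f$ has rank at most $1<m$, contrary to Lemma \ref{l:der}. We have reached a contradiction with Lemma \ref{l:int}.
\end{proof}

\subsection{Continuous evolution operators}
For generic $L_d$, even the smoothness of $\Upsilon$ plays no role. We say that a composable pair $(g,h)$ is \emph{separated} if $g\neq h$, or if $g=h$ and $\lvec X(g)\neq\rvec X(g)$ for all nonzero $X\in(\Dc)_{\alpha(g)}$. If $\rho$ is injective on $\Dc$, every composable pair is separated.

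\begin{theorem}\label{t:cont}
Suppose that $\alpha_c$ is a submersion. The following holds for all $L_d$ in a residual subset of $C^\infty(\Gamma)$. If $(g_0,h_0)$ is a separated solution and there is a continuous germ $\Upsilon$ with $\Upsilon(g_0)=h_0$ and $\F^-\circ\Upsilon=\F^+$, then $(g_0,h_0)$ is forward regular.
\end{theorem}

\begin{proof}
The separated pairs in $\Mc\times\Mc$ form a manifold. It has a countable atlas of coordinates $(z,u)\in\R^N\times\R^r$, where $z$ describes $g$ and $u$ describes the position of $h$ in the fiber of $\alpha_c$. Fix one of these charts. For a Lagrangian $L$ put
\[
E_L=p^+(g)-p^-(h),\qquad S_L=E_L^{-1}(0),\qquad j_L=\det(\partial E_L/\partial u).
\]
By Proposition \ref{p:suff}, a solution is forward regular if and only if $j_L\neq0$ there.

Take countably many pairs $K\subset U$, with $K$ compact and $U$ open and relatively compact in the chart, such that each point lies in $K$ for arbitrarily small $U$. Let $\mathcal O_U$ be the open set of those $L$ for which $dE_L$ has rank $r$ on $S_L\cap\overline U$. At a separated pair, the linear map $L\mapsto E_L(g,h)$ is onto $\R^r$. So $\mathcal O_U$ is dense, by Sard's theorem applied to a finite dimensional space of perturbations.

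Let $\mathcal Z^\pm$ be the set of those $L\in\mathcal O_U$ such that $\pm j_L\geq0$ on $S_L\cap U$ and $j_L$ vanishes somewhere on $S_L\cap K$. It is closed in $\mathcal O_U$, by the implicit function theorem and the compactness of $K$.

We claim that $\mathcal Z^\pm$ has empty interior. Let $L\in\mathcal Z^\pm$ and let $(g,h)\in S_L\cap K$ be a zero of $j_L$. Choose functions $\lambda_1,\dots,\lambda_r$ which vanish at $g$ and $h$, and whose differentials at $h$ restrict to bases of the duals of $\operatorname{span}\{\rvec{X_a}(h)\}$ and of $\ker T_h\alpha_c$. The pair $(g,h)$ remains a solution for $L_t=L+\frac12\sum_st_s\lambda_s^2$. Moreover, $j_{L_t}(g,h)$ is a nonzero constant times $\det(A+\operatorname{diag}(t_1,\dots,t_r))$, for a fixed matrix $A$. This is a nonzero polynomial which is affine in each $t_s$, hence harmonic, and it vanishes at $t=0$. Thus it takes both signs near $t=0$, and the claim follows.

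Now let $L_d$ belong to all the sets $\mathcal O_U$ and to none of the sets $\mathcal Z^\pm$, and let $\Upsilon$ be as in the statement. The set $S_{L_d}$ is an $N$-manifold. Orient it by means of the chart and of $dE_{L_d}$. Then the Jacobian of the projection $(z,u)\mapsto z$ on $S_{L_d}$ has the sign of $j_{L_d}$.

By invariance of domain, the graph of $\Upsilon$ over a small ball is a connected open subset of $S_{L_d}$. The projection is injective on it, so its local degree is constant and $j_{L_d}$ does not take both signs there. Choose $K\subset U$ with $(g_0,h_0)\in K$ and $S_{L_d}\cap U$ contained in the graph. Since $L_d\notin\mathcal Z^\pm$, we conclude that $j_{L_d}(g_0,h_0)\neq0$.
\end{proof}

\subsection{Analytic systems}
Finally, we look inside the exceptional set. Suppose that $\Gamma$, $\Mc$, $\Dc$ and $L_d$ are real analytic. At a solution $(g_0,h_0)$ we complexify and regard $\F^\pm$ as germs $(\C^N,0)\to(\C^N,0)$. Let
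\[
S=\{(g,h)\mid\F^+(g)=\F^-(h)\}\subseteq(\C^{2N},0),
\]
with projections $\pi_1,\pi_2$ to the two factors.

A germ $F:(\C^N,0)\to(\C^N,0)$ is \emph{finite} if $0$ is isolated in $F^{-1}(0)$. For an irreducible hypersurface germ $H$, the \emph{ramification index} $e_F(H)$ is the order along $H$ of the pullback of a reduced equation of $F(H)$. The Jacobian of $F$ vanishes along $H$ to order $e_F(H)-1$.

\begin{theorem}\label{t:an}
Suppose that the system is real analytic and that the germs $\F^+$ and $\F^-$ are finite. There is an evolution operator through $(g_0,h_0)$ if and only if $S$ has an irreducible component $S_0$, invariant under complex conjugation, such that
\begin{equation}\label{e:div}
e_{\F^-}(\pi_2H)\quad\text{divides}\quad e_{\F^+}(\pi_1H)
\end{equation}
for every irreducible hypersurface $H$ of $S_0$. These components are the graphs of the analytic evolution operators. Such an operator is invertible if and only if the two indices in \eqref{e:div} are equal for all $H$.
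\end{theorem}

At a forward regular solution $e_{\F^-}\equiv1$, and \eqref{e:div} is automatic.

\begin{proof}
By Artin's theorem \cite{Ar}, a real analytic system of equations which has a formal solution without constant term has a convergent one. So it is enough to consider analytic operators. The germ $S$ is defined by $N$ equations and $\pi_1,\pi_2$ are finite on it. Hence $S$ has pure dimension $N$, and each component is mapped onto $(\C^N,0)$ by both projections.

If $\Upsilon$ is an analytic evolution operator, its complex graph is a component of $S$ invariant under conjugation. The germ $\Upsilon$ is finite, and \eqref{e:evol} gives
\[
e_{\F^+}(H')=e_\Upsilon(H')\,e_{\F^-}(\Upsilon(H'))
\]
for every irreducible hypersurface $H'$. This proves \eqref{e:div}. It also proves the last assertion, since $\Upsilon$ is invertible exactly when its Jacobian vanishes along no hypersurface.

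Conversely, let $S_0$ be as in the statement. Its normalization $\widetilde S_0$ is a connected finite branched covering of a small ball $U\subseteq\C^N$, through $\pi_1$. Near a point $(g,h)$ where $\F^-$ is not critical at $h$, the set $S$ is a graph over $U$, and the covering is unramified.

The other points form finitely many irreducible hypersurfaces $H$ of $S_0$. Outside a proper analytic subset of $H$, there are local coordinates, the same ones on the target, in which
\[
\F^+(x,u)=(x,u^a),\qquad\F^-(x',u')=(x',u'^{\,b}),
\]
with $a=e_{\F^+}(\pi_1H)$ and $b=e_{\F^-}(\pi_2H)$. Since $b$ divides $a$, near such a point $S$ is the union of the graphs $x'=x$, $u'=\zeta u^{a/b}$, where $\zeta^b=1$.

Therefore $\widetilde S_0\to U$ is unramified outside an analytic subset $T\subset U$ of codimension at least two. The set $U\setminus T$ is simply connected and its preimage is connected, so the covering has degree one. Thus $S_0$ is the graph over $U\setminus T$ of a bounded holomorphic map. By Riemann's extension theorem, this map extends to $U$, and its graph is $S_0$. It is real because $S_0$ is invariant under conjugation.
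\end{proof}

\section{Examples}

\subsection{Systems on the pair groupoid}\label{ex:pair}
Let $\Gamma=Q\times Q$ with $\dim Q\geq2$, and suppose that $\beta_c$ is a submersion. Theorems \ref{t:finite}, \ref{t:main} and \ref{t:pot} then apply to all solutions. So, for any discretization of the kinetic energy and all potentials outside a set of infinite codimension, the nondegeneracy condition of \cite{MP,IMMM} describes exactly where an evolution operator exists. This includes unconstrained variational integrators, for which $\Mc=Q\times Q$ and $\Dc=TQ$.

Consider the constraints of the nonholonomic particle on $Q=\R^3$, discretized as in \cite{IMMM}:
\[
\Dc=\operatorname{span}\Bigl\{\frac{\partial}{\partial x}+y\frac{\partial}{\partial z},\frac{\partial}{\partial y}\Bigr\},\qquad
\Mc=\Bigl\{\Delta z=\frac{y_0+y_1}{2}\,\Delta x\Bigr\}.
\]
Here $\Delta x=x_1-x_0$, and similarly for $y$ and $z$. Both $(q_0,\Delta x,\Delta y)$ and $(q_1,\Delta x,\Delta y)$ are global coordinates on $\Mc$. For $L_d=\frac12(\Delta x)^2+\frac1{k+1}(\Delta y)^{k+1}$ we find
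\[
\F^+=(q_1,\Delta x,(\Delta y)^k),\qquad\F^-=(q_0,\Delta x,(\Delta y)^k).
\]
If $k=1$, every solution is regular, although $L_d$ is degenerate everywhere.

If $k=3$, the solutions with $\Delta y=0$ are not forward regular. Nevertheless, the map which keeps $\Delta x$ and $\Delta y$ constant is a global analytic evolution operator. In Theorem \ref{t:an}, both ramification indices along $\Delta y=0$ are equal to $3$. So the exceptional set of Theorem \ref{t:main} is not empty. By Theorem \ref{t:finite}, this operator can be destroyed by an arbitrarily small perturbation which vanishes to any prescribed finite order at a given singular solution.

\subsection{Systems on a Lie group}
Let $\Gamma=SO(3)$, let $\Dc$ be a plane in $\mathfrak{so}(3)$ and let $\Mc=\exp(\Dc)$, as in the discrete Suslov problem \cite{FZ}. Then $\Mc$ is a projective plane, and it is tame because $m=0$.

At a central solution, $\operatorname{Ad}_{g_0}$ would fix $\Dc$ pointwise, so $g_0$ would be the identity. Vanishing of the first derivatives would then give $[\Dc,\Dc]=0$, which is false. Hence there are no central solutions. By Corollary \ref{c:global}, for all $L_d$ outside a set of infinite codimension, no smooth surjective map of $\Mc$ solves the discrete Euler--Poincar\'e--Suslov equations.

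\subsection{Sharpness of the hypotheses}
The first three examples show that Theorems \ref{t:finite} and \ref{t:main} fail if any one of their hypotheses is removed.

\subsubsection{Central solutions}
Let $\Gamma=\Mc$ be the additive group $\R^2$ and let $\Dc=\R^2$. Then $\F^+=\F^-=dL_d$, and the identity is an evolution operator for every $L_d$. For an open set of Lagrangians, the Hessian determinant changes sign and so has zeros.

\subsubsection{The case $m+r=1$}
Let $\Gamma=\Mc=\R$ and $\Dc=\R$, so that $\F^\pm=L_d'$. Suppose that $L_d'$ has nondegenerate local minima with the same value at two points $g_0\neq h_0$. By Morse's lemma there is an evolution operator through $(g_0,h_0)$, which is not forward regular. This situation is determined by the $3$-jets, and it occurs persistently in one-parameter families.

\subsubsection{Tameness}
Let $Q=\R^2$ and $\Dc=\operatorname{span}\{\partial/\partial y\}$. Let $\Mc\subset Q\times Q$ consist of the points $(1+t,y_0,t^3,y_1)$ and $(t^3,y_1,1+t,y_2)$ with $|t|<\frac12$. On the first piece, the minors of $T\beta_c$ have the common factor $t$.

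For every $L_d$ close to $\frac12(\Delta y)^2$, the implicit function theorem solves the equation of motion for $y_2$ as a smooth function of $(t,y_0,y_1)$ near the origin. This gives an evolution operator from the first piece to the second. But $\alpha_c$, and hence $\F^-$, is singular on the second piece at $t=0$.

\subsubsection{Continuous operators}
In Theorem \ref{t:cont} the exceptions cannot be avoided in one-parameter families. Let $\Gamma=\Mc=\R\times\R$ and $\Dc=T\R$. Take a family equal to $(q_0-1)q_1$ near $g_0=(1,0)$, and to $-\frac13(q_0^3q_1+q_0q_1^3)-sq_0q_1$ near $h_0=(0,0)$. Then $\F^+$ is a local diffeomorphism at $g_0$, and $J=q_0^2+q_1^2+s$.

Every nearby family has a member for which $J$ has a nondegenerate minimum with value $0$, at a point $h$ near $h_0$. There $\F^-$ is singular, but it is a local homeomorphism, being strictly increasing on each fiber. Thus $(\F^-)^{-1}\circ\F^+$ is a continuous evolution operator through a solution which is not forward regular.

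\section{Conclusions and Future Work}
We have shown that the nondegeneracy condition in the existence theorem of \cite{IMMM} is optimal, once it is imposed on $\F^-$ alone and the regularity of $L_d$ is discarded. For tame constraints with $m+r\geq2$, and away from central solutions, no weaker condition of finite order is sufficient, and the Lagrangians for which the condition is not necessary have infinite codimension. For analytic systems with finite Legendre transformations, existence is decided by ramification indices.

The following cases are not settled by our results:
\begin{itemize}
\item[-] reversible systems at solutions with $g_0=g_0^{-1}$, when Theorem \ref{t:pot} does not apply;
\item[-] continuous evolution operators through solutions which are not separated;
\item[-] a criterion for the exceptional Lagrangians which are not analytic, or whose Legendre transformations are not finite.
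\end{itemize}

\end{document}
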